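\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\EE}{\mathscr E}
\newcommand{\HH}{\mathscr H}
\newcommand{\cA}{\mathcal A}
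\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nS}{\nabla_{\!S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{trace}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Universality of the mono-kinetic closure]{Universality of the mono-kinetic closure\\ in collective dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Euler alignment system is usually closed by setting its pressure to zero. We show that the dynamics itself selects this closure, in every dimension.
(i) Arbitrary closure. On the torus, every finite-energy weak solution with an entropic pressure is shadowed by an exact smooth solution of the pressure-less system. For positive communication kernels this requires no threshold condition and no restriction on the data. For short-range kernels it requires thickness along one sequence of times. The pressure decays at an optimal rate set by the limiting density, and this rate exceeds the flocking rate whenever a slow mode is excited. We also show that Tadmor's critical threshold need only be imposed initially, although it may fail later.
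(ii) Ideal-gas closure. Global smooth solutions with non-zero pressure exist near every regular mono-kinetic flow. They preserve the threshold up to a small error, and their entropy decreases linearly in time, with slope given by the limiting thickness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and statement of main results}

The subject of this paper is the closure problem for the Euler alignment system on the torus $\TT^n$, $n\ge1$,
\begin{equation}\label{eq:EA}
\left\{\begin{aligned}
&\rho_t+\nabla\cdot(\rho\bu)=0,\\
&(\rho\bu)_t+\nabla\cdot(\rho\bu\otimes\bu+\PP)=\tau\rho\int\phi(\bx-\by)\big(\bu(t,\by)-\bu(t,\bx)\big)\dd\rho(t,\by).
\end{aligned}\right.
\end{equation}
It governs the density, mean velocity and pressure of a large crowd of Cucker--Smale agents \cite{CS2007,HT2008}. Here $\tau>0$ is the coupling strength. The communication kernel $\phi$ is smooth, even and non-negative, with $\phi(0)>0$; it may have short range. We normalize the total mass to one and, by a Galilean change of frame, the total momentum to zero. The alignment force equals $\rho(\bF-\kappa\bu)$, where
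\[
\kappa:=\tau\,\phi*\rho,\qquad \bF:=\tau\,\phi*(\rho\bu)
\]
are the \emph{mean fields} of the solution.

No equation is given for $\PP$. The usual remedy is the \emph{mono-kinetic closure} $\PP=0$, which gives
\begin{equation}\label{eq:MK}
\bar\rho_t+\nabla\cdot(\bar\rho\bar\bu)=0,\qquad
\bar\bu_t+\bar\bu\cdot\nabla\bar\bu=\tau\int\phi(\bx-\by)\big(\bar\bu(t,\by)-\bar\bu(t,\bx)\big)\dd\bar\rho(t,\by).
\end{equation}
This closure has been justified for well-prepared data \cite{CC2021}, in the presence of an added stiff local alignment \cite{FK2019,CST2025}, and for strongly singular kernels \cite{FP2024}. For \eqref{eq:EA} itself, Tadmor \cite{Tad2023,Tad2025} replaced the closure by an energy inequality and proved that $\PP\to0$ under a dispersion bound or a threshold condition. Carrillo, Choi and Tadmor \cite{CCT2026} proved this for the Reynolds stress of Lagrangian solutions with heavy-tailed kernels. In the unconditional estimates, $\PP$ and $\rho|\bu|^2$ tend to zero together. They identify the limit as a flock at rest, but do not say whether \eqref{eq:MK} describes the approach to it.

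We answer three questions that arise from \cite{Tad2025}.\newline
(i) Does a solution with an arbitrary pressure follow a solution of \eqref{eq:MK}?\newline
(ii) Does the threshold condition, which is assumed there for all time in order to deplete the pressure, persist?\newline
(iii) Are there global strong solutions with ideal-gas pressure, for which the entropy decrease derived there takes place?

\subsection{Entropic solutions and thickness}

\begin{definition}[{\bf Entropic solutions}]\label{def:ent}
An \emph{entropic solution} on $[0,T)$ consists of probability measures $\rho(t)$, velocities $\bu(t)\in L^2(\rho(t))$, and finite measures $\PP(t)$ with values in the non-negative symmetric matrices. We require that $\rho$ and $\rho\bu$ be weakly continuous in $t$, that $\PP$ be weakly measurable, and that \eqref{eq:EA} hold in distributions. Finally, the energy
$\EE:=\frac12\int|\bu|^2\dd\rho+\frac12\int\tr\PP$
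must satisfy, for all $0\le s\le t<T$,
\begin{equation}\label{eq:energy}
\EE(t)-\EE(s)\le-\int_s^t\Big[\frac\tau2\iint\phi(\bx-\by)|\bu(\bx)-\bu(\by)|^2\dd\rho\dd\rho+\int\kappa\tr\PP\Big]\dd t'.
\end{equation}
\end{definition}

Inequality \eqref{eq:energy} is the spatial integral of the inequality that defines entropic pressures in \cite{Tad2023,Tad2025}. The heat flux drops out of it. The definition allows shocks, vacuum and concentrations. It covers the moments
\[
\rho=\int f\dd\bv,\qquad\rho\bu=\int\bv f\dd\bv,\qquad\PP=\int(\bv-\bu)\otimes(\bv-\bu)f\dd\bv
\]
of solutions of the kinetic equation $f_t+\bv\cdot\nabla_\bx f+\nabla_\bv\cdot((\bF-\kappa\bv)f)=0$. These exist globally for all compactly supported measure data \cite{HL2009,CCR2011}.

Fix $r_0,\phi_0>0$ such that $\phi(\bz)\ge\phi_0$ for $|\bz|\le r_0$. As in the ball-thickness of \cite{Shv2024}, we measure the thickness of a density by
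\[
\Theta(\rho):=\min_\bx\int\Big(1-\frac{4|\bx-\by|}{r_0}\Big)^{+}\dd\rho(\by).
\]
It is positive if $\rho$ has full support. If $\phi>0$ everywhere, we take $r_0=8\operatorname{diam}\TT^n$, and then $\Theta\ge\frac12$ for \emph{every} density.

\smallskip\noindent
{\bf Notations}. We write $\|\cdot\|_\rho$ for the norm of $L^2(\rho(t))$, $|\cdot|_\infty$ for the supremum norm, and $d$ for the $1$-Wasserstein distance. We set $\phi_+:=\max\phi$ and $\delta\bU:=\max_{\bx,\by}|\bU(\bx)-\bU(\by)|$. The least eigenvalue of the symmetric gradient $\nS\bU$ is $\lambda_-(\nS\bU)$, and the threshold functional is
\[
\eta[\bU]:=\lambda_-(\nS\bU)+\kappa .
\]
In a \emph{smooth solution} of \eqref{eq:MK}, $\bar\bu$ is smooth and solves its equation on all of $\TT^n$, while $\bar\rho$ may be any probability measure transported by $\bar\bu$.

\subsection{Every entropic solution follows a mono-kinetic one}
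Given a limiting density $\rho_\infty$, set
\begin{equation}\label{eq:L}
\kappa_\infty:=\tau\phi*\rho_\infty,\qquad \kappa_-:=\min\kappa_\infty,\qquad L\psi:=\kappa_\infty\psi-\tau\phi*(\psi\rho_\infty).
\end{equation}
The eigenfunctions of $L$ with eigenvalue in $(0,\kappa_-)$ are the \emph{slow modes} of the flock.

\begin{theorem}[{\bf Universality of the mono-kinetic closure}]\label{thm:main}
Let $(\rho,\bu,\PP)$ be a global entropic solution such that
\begin{equation}\label{eq:thick}
\limsup_{t\to\infty}\Theta(\rho(t))>0;
\end{equation}
this holds automatically if $\phi>0$. Then $\rho(t)$ converges exponentially to a limit $\rho_\infty$ with $\Theta(\rho_\infty)>0$, and the following hold.
\begin{enumerate}
\item[(a)] $\displaystyle\int\tr\PP(t)\le Ce^{-2\kappa_-t}$.
\item[(b)] For every $\mu<\kappa_-$ there are $T$ and a smooth solution $(\bar\rho,\bar\bu)$ of \eqref{eq:MK} on $[T,\infty)$, with $|\nabla\bar\bu|_\infty$ decaying exponentially, such that
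\[
\|\bu(t)-\bar\bu(t)\|_\rho+d\big(\rho(t),\bar\rho(t)\big)\le Ce^{-\mu t},\qquad t\ge T.
\]
\item[(c)] Either $\|\bu\|_\rho=O(e^{-\mu t})$ for every $\mu<\kappa_-$, or there is a slow mode $\psi$, non-zero in $L^2(\rho_\infty)$, with eigenvalue $\lambda_*$, such that $\|e^{\lambda_*t}\bu(t)-\psi\|_\rho\to0$. In the second case
\[
\int\tr\PP(t)\le Ce^{-2(\kappa_--\lambda_*)t}\,\|\bu(t)\|_\rho^2\qquad\text{for large }t.
\]
\end{enumerate}
\end{theorem}

Thus, whatever the closure and however many shocks have formed, the crowd ends up following a smooth pressure-less flow, with an error almost as small as the bound (a) on its thermal velocity. For a kinetic solution, (a) and (b) give $\int|\bv-\bar\bu(t,\bx)|^2\dd f(t)\le Ce^{-2\mu t}$. The exponent in (a) cannot be improved; see Remark \ref{rmk:opt}.

\begin{remark}[{\bf Two time scales}]
Let $n\ge2$, let $\rho$ be uniform, and let $\phi$ be supported in a ball of small radius $r$. Then
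\[
\bu=e^{-\lambda_*t}\sin(x_1)\,\mathbf e_2,\qquad\PP=e^{-2\kappa_-t}\,\mathbb I,\qquad
\frac{\lambda_*}{\kappa_-}=\frac{\int\phi(\bz)(1-\cos z_1)\dd\bz}{\int\phi(\bz)\dd\bz}\le\frac{r^2}{2}
\]
is an entropic solution. Here the rate of closure exceeds the rate of flocking by a factor at least $2/r^2$. A constant kernel, by contrast, has no slow modes, and only the first alternative in (c) occurs.
\end{remark}

\begin{remark}[{\bf The whole space}]
Consider a solution on $\RR^n$, with $\phi>0$, for which $\rho$ and $\PP$ remain supported in a fixed ball. It is also a solution on a large torus, for a positive periodic kernel that agrees with $\phi$ on a sufficiently large ball. Theorem \ref{thm:main} then applies, with $\kappa_-$ computed from the periodic kernel. This covers compactly supported kinetic flocks with the heavy-tailed Cucker--Smale kernels, whose diameter stays bounded \cite{CFRT2010}.
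\end{remark}

\subsection{The threshold condition is needed only initially}
In \cite[Theorem 1.1]{Tad2025} the pressure of a strong solution is shown to decay exponentially provided $\eta[\bu]\ge\eta_c>0$ \emph{for all time}. The persistence of this inequality is singled out there as the key question. In general it does not persist, even for arbitrarily small pressure (\S\ref{sec:example}). The quantity that does persist is the threshold of another field. A \emph{slaved velocity} of an entropic solution is a classical solution of
\begin{equation}\label{eq:slave}
\bU_t+\bU\cdot\nabla\bU=\bF-\kappa\bU ,
\end{equation}
where $\bF,\kappa$ are the mean fields of that solution. It describes a cold crowd of test agents, who respond to the actual crowd but do not act on it.

\begin{theorem}[{\bf Closure under an initial threshold}]\label{thm:threshold}
Let $(\rho,\bu,\PP)$ be an entropic solution on $[0,T)$ with $\phi*\rho\ge c_*>0$. Let $\bu_0$ be a smooth vector field, and set $\eps^2:=\|\bu(0)-\bu_0\|_\rho^2+\int\tr\PP(0)$. Assume
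\begin{equation}\label{eq:CT}
\lambda_-(\nS\bu_0)+\tau\phi*\rho(0)\ge\eta_c:=\tfrac12\tau c_*,\qquad
8|\nabla\phi|_\infty\Big(\delta\bu_0+\Big(1+\frac{4\phi_+}{c_*}\Big)\eps\Big)<\tau c_*^2 .
\end{equation}
Then the slaved velocity with $\bU(0)=\bu_0$ exists on $[0,T)$, it satisfies $\eta[\bU]\ge\eta_c$, and
\[
\|\bu(t)-\bU(t)\|_\rho^2+\int\tr\PP(t)\le\eps^2e^{-2\eta_ct},\qquad 0\le t<T.
\]
\end{theorem}

For $\eps=0$, \eqref{eq:CT} is the periodic form of the hypothesis of the existence theorem \cite[Theorem 1.3]{Tad2025}. The conclusion is then that \emph{every} entropic solution with these data is the smooth mono-kinetic one. At the other extreme one may take $\bu_0=0$, and then no derivative of the data enters.

\subsection{Strong solutions with pressure and decrease of entropy}
The ideal-gas closure is $\PP=p\,\mathbb I$ with no heat flux and equality in the energy balance:
\begin{equation}\label{eq:gas}
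p_t+\bu\cdot\nabla p+\gamma p\,\nabla\cdot\bu=-2\kappa p,\qquad\gamma=1+\frac2n .
\end{equation}
The entropy $S=\ln(p\rho^{-\gamma})$ then satisfies $S_t+\bu\cdot\nabla S=-2\kappa$. Hence a thick strong solution has either $p\equiv0$ or $S\to-\infty$ \cite[Theorem 1.2]{Tad2025}. We show that the second scenario does occur.

Global smooth solutions near constant states are known for barotropic pressure laws \cite{Cho2019,TCGW2019}, where the sound speed stays away from zero. In \eqref{eq:gas} the sound speed decays exponentially, at a rate that varies from point to point. We know of no earlier global existence result for this system.

\begin{definition}[{\bf Regular data}]
A pair $(\rho_0,\bu_0)$, with $\bu_0$ smooth, is \emph{regular} if it launches a global smooth solution of \eqref{eq:MK} with
\[
\int_0^\infty|\nabla\bar\bu|_\infty\dd t<\infty,\qquad\inf_{t\ge0}\Theta(\bar\rho(t))>0 .
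\]
\end{definition}

\begin{proposition}[{\bf Sub-critical data are regular}]\label{prop:regular}
The pair $(\rho_0,\bu_0)$ is regular in each of the following cases.
\begin{enumerate}
\item[(a)] $\phi>0$, and the mono-kinetic solution satisfies the hypotheses of Theorem \ref{thm:threshold} with $\eps=0$ on its interval of existence. One may always take $c_*=\min\phi$.
\item[(b)] $\bu_0=0$ and $\Theta(\rho_0)>0$.
\item[(c)] $n=1$, $\rho_0$ is positive and continuous, and $u_0'+\tau\phi*\rho_0>0$. In this case $\bar\rho$ is bounded above and away from zero, uniformly in time.
\end{enumerate}
\end{proposition}

Part (c) covers the interior of the sharp sub-critical region of \cite{CCTT2016}, for kernels of any range. It answers, in one dimension, the question of uniform thickness for bounded short-range kernels raised in \cite[\S4.2]{Tad2025}. Lower bounds under additional assumptions appear in \cite{LS2019,MPT2019}.

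We consider initial data
\begin{equation}\label{eq:data}
\rho(0)=\rho_0=\sigma_0^ne^{-h_0},\qquad\bu(0)=\bu_0+\eps\bW_0,\qquad p(0)=\eps^2p_0=\eps^2\sigma_0^{n+2},
\end{equation}
where $\sigma_0\ge0$, $h_0$, $\bu_0$, $\bW_0$ are smooth and $\int\rho_0\bu_0=\int\rho_0\bW_0=0$. Every smooth positive pair $(\rho_0,p_0)$ has this form, and vacuum is allowed.

\begin{theorem}[{\bf Global strong solutions with ideal-gas closure}]\label{thm:gas}
Let $(\rho_0,\bu_0)$ be regular. There is $\eps_0>0$ such that, for $0<\eps\le\eps_0$, the problem \eqref{eq:EA}, \eqref{eq:gas}, \eqref{eq:data} has a global smooth solution with the following properties.
\begin{enumerate}
\item[(a)] Every $C^k$ norm of $\bu$ decays exponentially, and
\[
\sup_{t\ge0}\big(|\nabla\bu-\nabla\bar\bu|_\infty+|\phi*\rho-\phi*\bar\rho|_\infty\big)\to0\qquad\text{as }\eps\to0 .
\]
In particular, under \eqref{eq:CT} the threshold persists: $\eta[\bu]\ge\eta_c-o(1)$ for all time.
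\item[(b)] As $t\to\infty$, the following limits exist in $C^\infty(\TT^n)$:
\begin{equation}\label{eq:limits}
\rho\to\rho_\infty,\qquad e^{2t\kappa_\infty}p\to p_\infty,\qquad S+2t\,\tau\phi*\rho_\infty\to S_\infty .
\end{equation}
If $p_0>0$ then $p_\infty>0$.
\end{enumerate}
Conversely, suppose that $\rho_0>0$ and that, along a sequence $\eps\to0$, the solutions are global with $\int_0^\infty|\nabla\bu|_\infty\dd t$ bounded. Then $(\rho_0,\bu_0)$ is regular.
\end{theorem}

\begin{corollary}[{\bf Large data with strong coupling}]\label{cor:large}
For any kernel $\phi$ and any smooth data with $\rho(0)>0$ and $p(0)>0$, the system \eqref{eq:EA}, \eqref{eq:gas} has a global smooth solution satisfying \eqref{eq:limits} for all sufficiently large $\tau$.
\end{corollary}

\begin{remark}[{\bf Method and credits}]
All three theorems come from comparing $\bu$ with a slaved velocity. The mean fields are smooth in $\bx$ however rough the solution is, so $\bU$ can be controlled with no knowledge of the closure.

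The comparison uses the relative energy of Dafermos \cite{Daf1979}. It was applied to alignment in \cite{FK2019,CC2021}, and to measure-valued solutions in \cite{GRSW2026}, with a solution of \eqref{eq:MK} as the reference. Slaved velocities are analogous to the slow manifolds of inertial particles \cite{HS2008}; see \cite{HMM2020} for mono-kinetic limits in a fluid-kinetic model. The exact solution in Theorem \ref{thm:main} is built by the Lyapunov--Perron method \cite{DK1974}. Subtracting a Burgers flow from a gas flow is an idea of Grassin and Serre, see \cite{Gra1998}, and we use the symmetrization of \cite{MUK1986}.
\end{remark}

\begin{remark}[{\bf What is not proved}]
We treat smooth convolution kernels only. For short-range kernels, \eqref{eq:thick} is a hypothesis; for $n\ge2$ some such hypothesis is needed, since two groups can move forever in parallel lanes out of range. At fixed $\tau$, Theorem \ref{thm:gas} needs small pressure in a smooth norm, and \S\ref{sec:example} shows that a restriction on derivatives is necessary. We do not characterize regular data by a pointwise condition when $n\ge2$; see \cite{CT2026} for breakdown criteria.
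\end{remark}

\section{The slaved velocity}\label{sec:slaved}

Throughout this section $(\rho,\bu,\PP)$ is an entropic solution. Its mean fields are continuous in $t$ with values in every $C^k$, and
\begin{equation}\label{eq:fields}
\|\kappa\|_{C^k}\le C_k,\qquad\|\bF\|_{C^k}\le C_k\sqrt{\EE},\qquad\kappa_t=-\nabla\cdot\bF .
\end{equation}
The characteristics of \eqref{eq:slave},
\begin{equation}\label{eq:char}
\dot X=V,\qquad\dot V=\bF(t,X)-\kappa(t,X)V,\qquad(X,V)(t_0,\by)=(\by,\bv_0(\by)),
\end{equation}
exist as long as the solution does. While $\nabla X$ stays invertible, $X(t,\cdot)$ is a local diffeomorphism of $\TT^n$ homotopic to the identity, hence a diffeomorphism. Then $\bU=V\circ X^{-1}$ is the slaved velocity with $\bU(t_0)=\bv_0$.

In the same way, \eqref{eq:MK} is solved by the global solution of
\begin{equation}\label{eq:lag}
\dot{\bar X}=\bar V,\qquad\dot{\bar V}(\by)=\tau\int\phi\big(\bar X(\by)-\bar X(\bz)\big)\big(\bar V(\bz)-\bar V(\by)\big)\dd\rho_0(\bz)
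\end{equation}
for as long as $\nabla\bar X$ is invertible. A smooth mono-kinetic solution is entropic, and it is its own slaved velocity.

\subsection{Relative energy}
For a vector field $\bU$ of class $C^1$ in $(t,\bx)$, put
\[
\bw:=\bu-\bU,\qquad\HH[\bU]:=\tfrac12\|\bw\|_\rho^2+\tfrac12\int\tr\PP,\qquad\cN[\bU]:=\bU_t+\bU\cdot\nabla\bU+\kappa\bU-\bF .
\]

\begin{lemma}[{\bf Relative energy}]\label{lem:rel}
For all $s\le t$,
\begin{equation}\label{eq:rel}
\HH(t)-\HH(s)\le-\int_s^t\Big[\int(\nS\bU+\kappa\mathbb I):(\bw\otimes\bw\dd\rho+\dd\PP)+\int\bw\cdot\cN[\bU]\dd\rho\Big]\dd t'.
\end{equation}
In particular, if $\bU$ is a slaved velocity, then
\begin{equation}\label{eq:decay}
\HH(t)\le\HH(s)\exp\Big(-2\int_s^t\min_\bx\eta[\bU]\dd t'\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\HH=\EE-\int\bU\cdot\bu\dd\rho+\frac12\int|\bU|^2\dd\rho$. Use \eqref{eq:energy}, the momentum equation tested with $\bU$, and the mass equation tested with $\frac12|\bU|^2$. In time-integrated form they read
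\begin{align*}
\dot\EE&\le\int\bu\cdot(\bF-\kappa\bu)\dd\rho-\int\kappa\tr\PP,\\
\frac{\mathrm d}{\mathrm dt}\int\bU\cdot\bu\dd\rho&=\int\big[\bu\cdot(\bU_t+\bu\cdot\nabla\bU)+\bU\cdot(\bF-\kappa\bu)\big]\dd\rho+\int\nabla\bU:\dd\PP,\\
\frac{\mathrm d}{\mathrm dt}\frac12\int|\bU|^2\dd\rho&=\int\bU\cdot(\bU_t+\bu\cdot\nabla\bU)\dd\rho .
\end{align*}
Hence $\dot\HH\le\int\bw\cdot(\bF-\kappa\bu-\bU_t-\bu\cdot\nabla\bU)\dd\rho-\int(\nabla\bU+\kappa\mathbb I):\dd\PP$. Substituting $\bu=\bU+\bw$ gives \eqref{eq:rel}.

The matrix measure in \eqref{eq:rel} is non-negative, and its trace has mass $2\HH$. Since \eqref{eq:rel} holds for all pairs $s\le t$, Gronwall's lemma gives \eqref{eq:decay}.
\end{proof}

\begin{lemma}[{\bf Comparison of densities}]\label{lem:dens}
Let $\tilde\rho$ be a probability measure transported by $\bU$ on a time interval $I$, and let $A:=\int_I|\nabla\bU|_\infty\dd t$. Then for $t_1,t_2\in I$, in either order,
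\[
d(\rho,\tilde\rho)(t_1)\le e^A\Big(d(\rho,\tilde\rho)(t_2)+\Big|\int_{t_1}^{t_2}\|\bw\|_\rho\dd t\Big|\Big).
\]
In particular, $d(\rho(s),\rho(t))\le\int_s^t\sqrt{2\EE}\dd t'$.
\end{lemma}

\begin{proof}
Let $\zeta_t+\bU\cdot\nabla\zeta=0$, where $\zeta(t_1)\in C^1$ and $|\nabla\zeta(t_1)|_\infty\le1$. Then $|\nabla\zeta|\le e^A$ on $I$, and $\frac{\mathrm d}{\mathrm dt}\int\zeta\dd(\rho-\tilde\rho)=\int\nabla\zeta\cdot\bw\dd\rho$. Integrate in time and take the supremum over $\zeta(t_1)$. The last claim is the case $\bU=0$.
\end{proof}

\subsection{Thickness and flocking}

\begin{lemma}[{\bf Persistence of thickness}]\label{lem:thick}
For every $\vartheta>0$ there is $\lambda=\lambda(\vartheta)>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $\Theta(\rho)\ge\vartheta$ on $[s,t]$, then $\kappa\ge3\lambda$ there, and $\EE(t)\le e^{-2\lambda(t-s)}\EE(s)$.
\item[(b)] If $\Theta(\rho(s))\ge2\vartheta$ and $\sqrt{2\EE(s)}<\frac14\vartheta\lambda r_0$, then $\Theta(\rho)\ge\vartheta$ at all later times.
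\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use a standard chain argument, as in \cite{MPT2019,Shv2024}. Every open ball of radius $r_0/4$ has mass at least $\vartheta$, so $\kappa\ge\tau\phi_0\vartheta$. Cover $\TT^n$ by finitely many such balls $B_i$, and let $\bu_i$ be the $\rho$-average of $\bu$ on $B_i$. Put $J:=\iint\phi(\bx-\by)|\bu(\bx)-\bu(\by)|^2\dd\rho\dd\rho$.

If $B_i\cap B_j\ne\emptyset$, then $\phi(\bx-\by)\ge\phi_0$ on $B_i\times B_j$. Jensen's inequality gives
\[
|\bu_i-\bu_j|^2\le\frac{J}{\phi_0\vartheta^2},\qquad\int_{B_i}|\bu-\bu_i|^2\dd\rho\le\frac J{\phi_0\vartheta}.
\]
Any two balls are joined by a chain of intersecting ones, and $\bu$ has mean zero. Therefore $\|\bu\|_\rho^2\le\|\bu-\bu_1\|^2_\rho\le C\vartheta^{-2}J$. For small $\lambda$ the bracket in \eqref{eq:energy} is thus at least $2\lambda\EE$.

(b) The function $\Theta$ is $(4/r_0)$-Lipschitz with respect to $d$. While $\Theta\ge\vartheta$, part (a) and Lemma \ref{lem:dens} give $\Theta(\rho(t))\ge2\vartheta-4\sqrt{2\EE(s)}/(\lambda r_0)>\vartheta$. The claim follows by continuity.
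\end{proof}

\begin{lemma}[{\bf Uniform bounds on characteristics}]\label{lem:char}
Suppose that for $t_0\le t<T$, some $a\le1$ and all $k$,
\[
\kappa\ge2\lambda,\qquad\|\kappa\|_{C^k}\le A_k,\qquad\|\bF\|_{C^k}\le A_k\,a\,e^{-\lambda(t-t_0)},\qquad\|\bv_0\|_{C^k}\le A_k\,a .
\]
Then, with constants depending only on $\lambda$ and the $A_j$,
\[
\|V(t)\|_{C^k}\le C_k\,a\,e^{-\lambda(t-t_0)},\qquad\|X(t)-\mathrm{id}\|_{C^k}\le C_k\,a .
\]
If $T=\infty$, the limiting position $Y(\bx,\bv)$ of the characteristic that starts at $(\bx,\bv)$ is a smooth function, and $\nabla_\bx Y=\mathbb I+O(a)$ for $|\bv|\le A_0a$.
\end{lemma}

\begin{proof}
Take $t_0=0$. The bound on $|V|$ follows from Duhamel's formula. For a derivative $\partial$ of order $k\ge1$ in $\by$,
\[
\partial\dot V=-\kappa\,\partial V+(\nabla\bF-V\otimes\nabla\kappa)\,\partial X+O(ae^{-\lambda t}).
\]
The last term is absent for $k=1$. For $k\ge2$ it is estimated by induction, since each of its summands contains a derivative of $\bF$, or $V$, or a lower derivative of $V$.

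Put $m(t):=\sup_{t'\le t}|\partial X(t')|$. Duhamel's formula gives $|\partial V(t)|\le Cae^{-\lambda t}(1+m(t))$. Since $m(t)\le1+\int_0^t|\partial V|$, Gronwall's lemma bounds $m$, and both estimates follow.

The same argument applies to derivatives in $(\bx,\bv)$, for $\bv$ in a bounded set, without the factor $a$. So all derivatives of $V$ are integrable in time and $Y$ is smooth. The estimate on $\nabla_\bx Y$ is the case of constant $\bv_0$.
\end{proof}

\section{Convergence to mono-kinetic dynamics}\label{sec:shadow}

\subsection{The slow modes}
We let the operator $L$ of \eqref{eq:L} act on $C^1(\TT^n)$, componentwise on vector fields. For $\mu>0$ and $T\ge0$, let $\mathcal B_{\mu,T}$ be the space of continuous curves $f:[T,\infty)\to C^1$ with finite norm
\[
\|f\|_{\mu,T}:=\sup_{t\ge T}e^{\mu t}\|f(t)\|_{C^1}.
\]

\begin{lemma}[{\bf Exponential dichotomy}]\label{lem:spec}
Assume $\kappa_->0$. Outside the range of $\kappa_\infty$, the spectrum of $L$ consists of isolated, non-negative, semisimple eigenvalues of finite multiplicity, with smooth eigenfunctions.

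Let $\mu\in(0,\kappa_-)$ not be an eigenvalue, and let $\Pi$ be the spectral projection onto the eigenvalues below $\mu$. Then
\[
(\cG f)(t):=\int_T^te^{-(t-s)L}(I-\Pi)f(s)\dd s-\int_t^\infty e^{-(t-s)L}\,\Pi f(s)\dd s
\]
defines a bounded operator on $\mathcal B_{\mu,T}$, with norm bounded independently of $T$, and $Z=\cG f$ solves $\dot Z=-LZ+f$.
\end{lemma}

\begin{proof}
The operator $\psi\mapsto\phi*(\psi\rho_\infty)$ is compact on $C^1$. The range of $\kappa_\infty$ is a real interval, so its complement in $\mathbb C$ is connected. By the analytic Fredholm theorem, the spectrum in this complement consists of isolated eigenvalues $z$ of finite algebraic multiplicity. The formula $\psi=(\kappa_\infty-z)^{-1}\tau\phi*(\psi\rho_\infty)$ shows that eigenfunctions are smooth.

If $\psi=0$ $\rho_\infty$-a.e., then $(L-z)^m\psi=(\kappa_\infty-z)^m\psi$ everywhere. Hence the generalized eigenspace of $z$ injects into $L^2(\rho_\infty)$, where $L$ is self-adjoint and non-negative. So $z\ge0$ and $z$ is semisimple.

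The operator $L$ is bounded, and its spectrum is real and avoids $\mu$. The holomorphic functional calculus therefore gives $\delta>0$ with
\[
\|e^{-tL}(I-\Pi)\|\le Ce^{-(\mu+\delta)t},\qquad\|e^{tL}\Pi\|\le Ce^{(\mu-\delta)t},\qquad t\ge0.
\]
The claims on $\cG$ follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The proof has five steps.

\smallskip\noindent
{\bf Step 1} (Uniform thickness). Choose $\vartheta>0$ and $t_j\to\infty$ with $\Theta(\rho(t_j))\ge2\vartheta$. By Lemma \ref{lem:dens}, $\Theta(\rho(t))$ is Lipschitz in $t$. So $\Theta\ge\vartheta$ on intervals of a fixed length that start at the $t_j$. By Lemma \ref{lem:thick}(a), the non-increasing function $\EE$ loses a fixed factor on each of them, and hence $\EE\to0$.

Lemma \ref{lem:thick}(b) now applies at some $t_j$. For all large $t$ we obtain
\[
\Theta(\rho)\ge\vartheta,\qquad\kappa\ge3\lambda,\qquad\EE\le Ce^{-2\lambda t}.
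\]
By Lemma \ref{lem:dens}, $\rho(t)$ has a limit $\rho_\infty$, and
\begin{equation}\label{eq:conv}
d(\rho(t),\rho_\infty)+\|\kappa(t)-\kappa_\infty\|_{C^k}\le C_ke^{-\lambda t},\qquad\Theta(\rho_\infty)\ge\vartheta,\qquad\kappa_-\ge3\lambda .
\end{equation}

\smallskip\noindent
{\bf Step 2} (Decay of the pressure). Apply Lemma \ref{lem:char} with $\bv_0=0$ and $a=e^{-\lambda t_0}$. If $t_0$ is large, the maps $X(t,\cdot)$, $t_0\le t\le\infty$, are $C^1$-close to the identity. So the slaved velocity with $\bU(t_0)=0$ is global, and $\|\bU\|_{C^k}\le C_ke^{-\lambda t}$. By \eqref{eq:conv}, $\eta[\bU]\ge\kappa_--Ce^{-\lambda t}$. Then \eqref{eq:decay} gives
\begin{equation}\label{eq:fast}
\|\bu-\bU\|_\rho^2+\int\tr\PP\le Ce^{-2\kappa_-t},
\end{equation}
which proves (a).

\smallskip\noindent
{\bf Step 3} (An approximate mono-kinetic solution). Relabel the characteristics by their limiting positions. Then
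\[
X(t,\by)=\by+\xi(t,\by),\qquad\xi=-\int_t^\infty V\dd s,\qquad\|\xi\|_{C^k}+\|V\|_{C^k}\le C_ke^{-\lambda t}.
\]
The measure $\tilde\rho(t):=X(t)_\#\rho_\infty$ is transported by $\bU$ and tends to $\rho_\infty$. Letting $t_2\to\infty$ in Lemma \ref{lem:dens} and using \eqref{eq:fast}, we get
\begin{equation}\label{eq:tilde}
d(\rho,\tilde\rho)\le Ce^{-\kappa_-t}.
\end{equation}
For $\xi\in C^1$ define the linear operator
\[
\big(\cA(\xi)V\big)(\by):=\tau\int\phi\big(\by+\xi(\by)-\bz-\xi(\bz)\big)\big(V(\bz)-V(\by)\big)\dd\rho_\infty(\bz).
\]
Then $\cA(0)=-L$, and $\xi\mapsto\cA(\xi)$ is Lipschitz from bounded subsets of $C^1$ into the bounded operators on $C^1$. The equation for $V$ in \eqref{eq:char} becomes
\begin{equation}\label{eq:approx}
\dot V=\cA(\xi)V+g,\qquad g:=G(t,X),
\end{equation}
where
\[
G(t,\bx):=\tau\int\phi(\bx-\bz)(\bu-\bU)(\bz)\dd\rho(\bz)+\tau\int\phi(\bx-\bz)\big(\bU(\bz)-\bU(\bx)\big)\dd(\rho-\tilde\rho)(\bz).
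\]
By \eqref{eq:fast} and \eqref{eq:tilde}, $\|g\|_{C^1}\le Ce^{-\kappa_-t}$.

\smallskip\noindent
{\bf Step 4} (An exact mono-kinetic solution). It suffices to prove (b) when $\mu\in(\lambda,\kappa_-)$ is not an eigenvalue of $L$. We look for
\[
\bar V=V+Z,\qquad\bar\xi=\xi+\zeta,\qquad\zeta:=-\int_t^\infty Z\dd s,
\]
such that $\dot{\bar V}=\cA(\bar\xi)\bar V$. By \eqref{eq:approx} this means $\dot Z=-LZ+\mathcal R(Z)$, where
\[
\mathcal R(Z):=\big(\cA(\xi+\zeta)-\cA(0)\big)Z+\big(\cA(\xi+\zeta)-\cA(\xi)\big)V-g .
\]
On the unit ball of $\mathcal B_{\mu,T}$, each of $\xi,\zeta,V,Z$ is $O(e^{-\lambda t})$ in $C^1$. Moreover, $Z\mapsto\zeta$ has norm at most $1/\mu$ on $\mathcal B_{\mu,T}$. Hence, on this ball,
\[
\|\mathcal R(Z)-\mathcal R(Z')\|_{\mu,T}\le Ce^{-\lambda T}\|Z-Z'\|_{\mu,T},\qquad\|\mathcal R(0)\|_{\mu,T}\le Ce^{-(\kappa_--\mu)T}.
\]
By Lemma \ref{lem:spec}, $\cG\mathcal R$ is a contraction of the unit ball when $T$ is large. Let $Z$ be its fixed point.

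For large $T$, the maps $\bar X:=\mathrm{id}+\bar\xi$ are diffeomorphisms. Therefore $\bar\bu:=\bar V\circ\bar X^{-1}$ and $\bar\rho:=\bar X_\#\rho_\infty$ solve \eqref{eq:MK} on $[T,\infty)$, and $\|\bar\bu\|_{C^1}\le Ce^{-\lambda t}$. Also
\[
|\bar\bu-\bU|_\infty\le|Z|_\infty+|\nabla\bU|_\infty|\zeta|_\infty\le Ce^{-\mu t},\qquad d(\bar\rho,\tilde\rho)\le|\zeta|_\infty\le Ce^{-\mu t}.
\]
Together with \eqref{eq:fast} and \eqref{eq:tilde}, this gives the estimate in (b).

It remains to check smoothness. By the formula for $\cG$, $Z(T)$ lies in the range of $\Pi$, so $\bar V(T,\cdot)$ is smooth. For large $T$, the mean fields of $(\bar\rho,\bar\bu)$ satisfy the hypotheses of Lemma \ref{lem:char} with $t_0=T$ and $a=e^{-\lambda T}$. If $Y$ is the corresponding limit map, then
\[
Y\big(\bar X(T,\by),\bar V(T,\by)\big)=\by .
\]
Since $\nabla_\bx Y$ is close to $\mathbb I$, the implicit function theorem shows that $\bar X(T,\cdot)$ is smooth. Smooth dependence on data in \eqref{eq:char} then makes $\bar\bu$ smooth in $\bx$ for $t\ge T$, and \eqref{eq:MK} makes it smooth in $t$.

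\smallskip\noindent
{\bf Step 5} (The leading mode). Let $\lambda_*\ge\lambda$ be the supremum of those $\mu\le\kappa_-$ for which $\|V\|_{C^1}=O(e^{-\mu t})$. If $\lambda_*=\kappa_-$, then \eqref{eq:fast} gives the first alternative in (c).

Otherwise, choose $\nu\in(\lambda_*,\min\{2\lambda_*,\kappa_-\})$ such that $(\lambda_*,\nu]$ contains no eigenvalue. By \eqref{eq:approx}, $\dot V=-LV+f$, where
\[
f=\big(\cA(\xi)-\cA(0)\big)V+g\in\mathcal B_{\nu,T}.
\]
Apply Lemma \ref{lem:spec} with $\nu$ in place of $\mu$. Since $V-\cG f$ solves the homogeneous equation,
\[
V(t)=\sum_je^{-z_jt}\psi_j+O(e^{-\nu t})\quad\text{in }C^1 .
\]
Here the sum is finite, the $z_j\le\lambda_*$ are distinct eigenvalues, and $L\psi_j=z_j\psi_j$. By the definition of $\lambda_*$, the terms with $z_j<\lambda_*$ vanish and the sum does not. Hence $e^{\lambda_*t}V\to\psi\ne0$ with $L\psi=\lambda_*\psi$. By the proof of Lemma \ref{lem:spec}, $\psi\neq0$ in $L^2(\rho_\infty)$. So $e^{\lambda_*t}\bU\to\psi$ uniformly, and \eqref{eq:fast} completes the proof of (c). \hfill$\square$

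\section{Critical thresholds and uniform thickness}\label{sec:threshold}

\subsection{Proof of Theorem \ref{thm:threshold}}
We adapt the spectral dynamics of \cite{CCTT2016,HT2017,Tad2025} to the slaved velocity. The second inequality in \eqref{eq:CT} is strict, so we can fix $\eta_1\in(0,\eta_c)$ such that
\begin{equation}\label{eq:b}
2b<\eta(\tau c_*-\eta)\quad\text{for }\eta\in[\eta_1,\eta_c],\qquad b:=\tau|\nabla\phi|_\infty\Big(\delta\bu_0+\eps+\frac{2\tau\phi_+\eps}{\eta_1}\Big).
\end{equation}
Let $[0,T_1)\subset[0,T)$ be the maximal interval on which $\bU$ exists and $\eta[\bU]>\eta_1$. A prime denotes $\partial_t+\bU\cdot\nabla$.

\smallskip\noindent
{\bf Step 1} (Fluctuations). By \eqref{eq:decay}, $\|\bw\|_\rho\le\eps e^{-\eta_1t}$ on $[0,T_1)$. Write \eqref{eq:slave} as
\[
\bU'=\tau\int\phi(\bx-\by)\big(\bU(\by)-\bU(\bx)\big)\dd\rho(\by)+\tau\phi*(\rho\bw).
\]
For each unit vector $\mathbf e$, the maximum of $\mathbf e\cdot\bU$ therefore grows at rate at most $\tau\phi_+\|\bw\|_\rho$. Hence $\delta\bU\le\delta\bu_0+2\tau\phi_+\eps/\eta_1$.

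\smallskip\noindent
{\bf Step 2} (The threshold). The matrix $M=\nabla\bU$ and the field $\kappa$ satisfy
\[
M'+M^2+\kappa M=R,\qquad\kappa'=-\tr R,\qquad R:=\tau\int\big(\bu(\by)-\bU(\bx)\big)\otimes\nabla\phi(\bx-\by)\dd\rho(\by).
\]
The integrand has rank one. So both $\|R\|$ and $|\tr R|$ are at most $\tau|\nabla\phi|_\infty(\delta\bU+\|\bw\|_\rho)\le b$.

The symmetric part of $M^2$ is $(\nS\bU)^2$ plus the square of a skew-symmetric matrix, and that square is non-positive. Along each characteristic, $\lambda_-=\lambda_-(\nS\bU)$ is locally Lipschitz in time. With $\eta=\eta[\bU]$, it satisfies almost everywhere
\begin{equation}\label{eq:riccati}
\lambda_-'\ge-\eta\lambda_--\|R\|,\qquad\text{and hence}\qquad\eta'\ge\eta(\tau c_*-\eta)-2b .
\end{equation}
By \eqref{eq:b}, $\eta$ increases whenever it lies in $[\eta_1,\eta_c]$. Thus $\eta\ge\eta_c$ on $[0,T_1)$.

\smallskip\noindent
{\bf Step 3} (Continuation). Since $\partial_t\nabla X=M\nabla X$,
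\begin{equation}\label{eq:inverse}
\|(\nabla X)^{-1}(t)\|\le\exp\Big(\int_0^t\max\{-\lambda_-,0\}\dd t'\Big)\le e^{\tau\phi_+t}.
\end{equation}
If $T_1<T$, then $\bU$ extends beyond $T_1$ with $\eta[\bU]>\eta_1$, contrary to maximality. So $T_1=T$, and \eqref{eq:decay} gives the stated decay. \hfill$\square$

\subsection{The threshold for $\bu$ need not persist}\label{sec:example}
Take the ideal gas \eqref{eq:gas} with $n=1$ and $\phi\equiv1$. Then $\gamma=3$, $\kappa=\tau$ and $\bF=0$. For $a>0$ and an integer $k\ge1$, choose
\[
u(0)=0,\qquad\rho(0)=\frac{2+\sin kx}{4\pi},\qquad c(0)=a(2+\sin kx),\qquad\text{where }c:=\sqrt{3p/\rho}.
\]
The entropy stays constant in space, so $c_t+(cu)_x=-\tau c$ and $u_t+uu_x+cc_x=-\tau u$. Thus $w_\pm=u\pm c$ solve $\partial_tw_\pm+w_\pm\partial_xw_\pm=-\tau w_\pm$, and their slopes obey $\dot z=-z(z+\tau)$ along characteristics.

These slopes are bounded above. If $ak>\tau$, their minimum tends to $-\infty$ in finite time, and so does $\min\eta[u]=\min u_x+\tau$. Yet $\eta[u]=\tau$ initially, \eqref{eq:CT} holds, and the initial pressure is $O(a^2)$ with $a$ as small as we please.

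\subsection{Proof of Proposition \ref{prop:regular}}
Case (b) is a stationary solution.

\smallskip\noindent
\emph{Case} (a). Apply Theorem \ref{thm:threshold} to the mono-kinetic solution, for which $\bU=\bar\bu$. By \eqref{eq:inverse} the solution is global. Since $\Theta\ge\frac12$, Lemmas \ref{lem:thick} and \ref{lem:char} give $\|\bar V\|_{C^1}\le Ce^{-\lambda t}$, and hence $\|R\|\le Ce^{-\lambda t}$.

By the first inequality in \eqref{eq:riccati}, $m:=\max\{-\lambda_-,0\}$ satisfies $m'\le-\eta_cm+Ce^{-\lambda t}$. So $(\nabla\bar X)^{-1}$ is uniformly bounded, by \eqref{eq:inverse}. Therefore $\nabla\bar\bu\circ\bar X=\nabla\bar V(\nabla\bar X)^{-1}$ decays exponentially.

\smallskip\noindent
\emph{Case} (c). We use the first-order form of the one-dimensional dynamics \cite{CCTT2016,HKPZ2019,LT2023}. Lift the solution $(X,V)$ of \eqref{eq:lag} to $\RR$, so that $X(t,y+2\pi)=X(t,y)+2\pi$. Let $\Psi$ be an even function on $\RR$ with $\Psi''=\tau\phi$. By \eqref{eq:lag},
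\begin{equation}\label{eq:first}
V(t,y)+\int_0^{2\pi}\Psi'\big(X(t,y)-X(t,z)\big)\rho_0(z)\dd z=q(y)
\end{equation}
does not depend on $t$, and $q'=u_0'+\tau\phi*\rho_0>0$. Differentiation in $y$ gives
\begin{equation}\label{eq:J}
\partial_tX_y=q'-\kappa(t,X)X_y .
\end{equation}
Hence $X_y\ge\min\{1,q'/(\tau\phi_+)\}$. The solution is therefore global and its density is bounded above.

By \eqref{eq:first}, with all integrals taken over $[0,2\pi]$,
\[
\frac{\mathrm d}{\mathrm dt}\Big[\frac12\iint\Psi\big(X(y)-X(z)\big)\rho_0(y)\rho_0(z)\dd y\dd z-\int qX\rho_0\dd y\Big]=-2\EE .
\]
The bracket is bounded, because $X$ is monotone and $\int X\rho_0\dd y$ is constant. So $\EE$ is integrable in time, and being monotone it tends to zero. (Alignment itself is known in this setting \cite{DS2021}.)

By Helly's theorem, $X(t_j,\cdot)$ converges pointwise to a non-decreasing map $X_\infty$ along some sequence $t_j\to\infty$. Let $\rho_\infty$ be the image of $\rho_0$ under $X_\infty$. Passing to the limit in \eqref{eq:first} gives
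\[
q=H\circ X_\infty\ \ \text{a.e.},\qquad H(x):=\int_0^{2\pi}\Psi'\big(x-X_\infty(z)\big)\rho_0(z)\dd z,\qquad H'=\tau\phi*\rho_\infty\ge0 .
\]
Suppose that $X_\infty$ jumps from $x_-$ to $x_+>x_-$. Since $q$ is continuous, $H(x_-)=H(x_+)$, and so $H'(x_-)=0$. But $x_-$ lies in the support of $\rho_\infty$ and $\phi(0)>0$, so $H'(x_-)>0$. This contradiction shows that $X_\infty$ is continuous.

Thus $\rho_\infty$ has full support, and $\Theta(\bar\rho(t_j))\to\Theta(\rho_\infty)>0$. Lemma \ref{lem:thick}(b) gives uniform thickness from some $t_j$ on, and before that time the density is positive. So $\kappa$ is bounded away from zero, and \eqref{eq:J} bounds $X_y$ from above. This is the lower bound on $\bar\rho=\rho_0/X_y$. Finally, $\bar u_x=V_y/X_y$ decays exponentially by Lemmas \ref{lem:thick} and \ref{lem:char}. \hfill$\square$

\subsection{Regular flows are stable for every closure}

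\begin{proposition}\label{prop:stab}
Let $(\rho_0,\bu_0)$ be regular, and let $\bar\kappa,\bar\bF$ be the mean fields of its mono-kinetic solution. There are $\eps_1,\lambda,C_k>0$, and a function $\omega$ with $\omega(\eps)\to0$ as $\eps\to0$, such that the following holds.

Let $(\rho,\bu,\PP)$ be an entropic solution on $[0,T)$ with $\rho(0)=\rho_0$ and $2\HH[\bu_0](0)\le\eps^2\le\eps_1^2$. Then the slaved velocity with $\bU(0)=\bu_0$ exists on $[0,T)$. Its flow and the inverse of its flow have derivatives of order $k$ bounded by $C_k$, and
\[
\kappa\ge3\lambda,\qquad\sqrt\EE+\|\bU\|_{C^k}\le C_ke^{-\lambda t},\qquad\|\bU-\bar\bu\|_{C^1}+|\kappa-\bar\kappa|_\infty\le\omega(\eps).
\]
\end{proposition}

\begin{proof}
All statements refer to times $t<T$.

\smallskip\noindent
{\bf Step 1} (Finite times). We have $\cN[\bar\bu]=(\kappa-\bar\kappa)\bar\bu-(\bF-\bar\bF)$, and
\[
\|\kappa-\bar\kappa\|_{C^k}+\|\bF-\bar\bF\|_{C^k}\le C_k\big(d(\rho,\bar\rho)+\|\bu-\bar\bu\|_\rho\big).
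\]
Lemmas \ref{lem:rel} and \ref{lem:dens} with $\bU=\bar\bu$, followed by Gronwall's lemma, give for every finite $T_1$
\begin{equation}\label{eq:ws}
\HH[\bar\bu]+d(\rho,\bar\rho)^2\le C(T_1)\eps^2\qquad\text{on }[0,T_1].
\end{equation}

\smallskip\noindent
{\bf Step 2} (Thickness). Let $\Theta(\bar\rho)\ge3\vartheta$ and $\lambda=\lambda(\vartheta)$. The energy $\bar\EE$ of the mono-kinetic solution tends to zero by Lemma \ref{lem:thick}(a). Fix $T_1$ with $(2\bar\EE(T_1))^{1/2}<\frac18\vartheta\lambda r_0$. For small $\eps$, \eqref{eq:ws} shows that $\Theta(\rho)\ge2\vartheta$ on $[0,T_1]$ and that Lemma \ref{lem:thick}(b) applies at time $T_1$. So $\Theta(\rho)\ge\vartheta$ for all $t$. Hence $\kappa\ge3\lambda$ and $\EE\le Ce^{-2\lambda t}$.

\smallskip\noindent
{\bf Step 3} (Characteristics). By Lemma \ref{lem:char}, both $\|V\|_{C^k}$ and $\|\bar V\|_{C^k}$ are at most $C_ke^{-\lambda t}$. On $[0,T_2]$, the two systems of characteristics differ by at most $C(T_2)\eps$ in $C^1$, by \eqref{eq:ws} and continuous dependence on the mean fields. After time $T_2$, the characteristics and the densities change by only $O(e^{-\lambda T_2})$. Therefore, for all $t$ and every $T_2$,
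\[
\|X-\bar X\|_{C^1}+\|V-\bar V\|_{C^1}+d(\rho,\bar\rho)\le C(T_2)\eps+Ce^{-\lambda T_2}.
\]
The infimum of the right side over $T_2$ tends to zero with $\eps$.

Regularity gives $\|(\nabla\bar X)^{-1}\|\le\exp\int_0^\infty|\nabla\bar\bu|_\infty\dd t$. So $(\nabla X)^{-1}$ is uniformly bounded for small $\eps$. All the claims now follow from $\bU=V\circ X^{-1}$.
\end{proof}

\section{Alignment with ideal-gas closure}\label{sec:gas}

\subsection{Proof of Theorem \ref{thm:gas}}
Write $D:=\partial_t+\bu\cdot\nabla$. We will see that, measured against the slaved velocity, the gas runs on a local clock whose total running time is $O(\eps)$.

\smallskip\noindent
{\bf Step 1} (Local solutions). Put $p=\hat\sigma^{n+2}$ and $\rho=\hat\sigma^ne^{-\hat h}$, so that $S=\gamma\hat h$. The equations become
\begin{equation}\label{eq:sym}
D\hat\sigma+\frac{\hat\sigma}n\nabla\cdot\bu=-\frac{2\kappa\hat\sigma}{n+2},\qquad
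D\bu+(n+2)e^{\hat h}\hat\sigma\nabla\hat\sigma=\bF-\kappa\bu,\qquad
D\hat h=-\frac{2\kappa}\gamma .
\end{equation}
In vacuum regions we take \eqref{eq:sym} as the definition of the dynamics, and of $S$.

This system is symmetrizable hyperbolic, and $\kappa,\bF$ are smoothing functions of the unknowns. By the standard local theory \cite{Kat1975}, \cite[Chapter 2]{Maj1984}, it has a unique smooth solution on a maximal interval $[0,T)$. If $T<\infty$, the $H^s$ norm of this solution is unbounded for each $s>\frac n2+1$.

The solution is entropic, with $\PP=p\,\mathbb I$ and $\HH[\bu_0](0)=O(\eps^2)$. For small $\eps$, Proposition \ref{prop:stab} therefore provides a slaved velocity $\bU$ on $[0,T)$, with bounds independent of $\eps$ and $T$.

\smallskip\noindent
{\bf Step 2} (The local clock). Define $\Lambda$ and $N$ by
\[
\Lambda_t+\bU\cdot\nabla\Lambda=\kappa,\qquad\Lambda(0)=\ln(1/\eps),\qquad N:=e^{-\Lambda}.
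\]
Integrating along the flow of $\bU$ gives $\Lambda\ge\ln(1/\eps)+3\lambda t$ and $\|\nabla\Lambda\|_{C^k}\le C_k(1+t)$. Hence
\begin{equation}\label{eq:UN}
\|\bU\|_{C^k}\le C_ke^{-\lambda t},\qquad\|N\|_{C^k}\le C_k\,\eps\,e^{-\lambda t}.
\end{equation}
We introduce new unknowns $Z=(\sigma,\bW,h)$ by
\begin{equation}\label{eq:change}
\bu=\bU+N\bW,\qquad\hat\sigma=N^{2/(n+2)}\sigma,\qquad\hat h=h-\tfrac2\gamma\Lambda .
\end{equation}
Thus $p=N^2\sigma^{n+2}$, $\rho=\sigma^ne^{-h}$ and $S=\gamma h-2\Lambda$. The initial value $Z(0)=(\sigma_0,\bW_0,h_0)$ does not depend on $\eps$. We have
\[
DN=N(\bW\cdot\nabla N-\kappa),\qquad D\bU=\bF-\kappa\bU+N\bW\cdot\nabla\bU .
\]
Substituting these into \eqref{eq:sym} cancels every occurrence of $\kappa$ and $\bF$:
\begin{equation}\label{eq:normal}
\left\{\begin{aligned}
&D\sigma+\tfrac1nN\sigma\,\nabla\cdot\bW=-\tfrac1n\sigma\,\nabla\cdot\bU-\big(\tfrac1n+\tfrac2{n+2}\big)\sigma\,\bW\cdot\nabla N,\\
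&D\bW+(n+2)Ne^h\sigma\nabla\sigma=-\bW\cdot\nabla\bU-(\bW\cdot\nabla N)\bW-2e^h\sigma^2\nabla N,\\
&Dh=-\tfrac2\gamma\,\bW\cdot\nabla N .
\end{aligned}\right.
\end{equation}
Here $D=\partial_t+(\bU+N\bW)\cdot\nabla$. The terms containing $\bU$ are \emph{linear} in $Z$, and every nonlinear term carries a factor $N$ or $\nabla N$.

\smallskip\noindent
{\bf Step 3} (Uniform bounds). For an integer $s>\frac n2+1$ let
\[
E_s:=\sum_{|\alpha|\le s}\int\Big(n(n+2)|\partial^\alpha\sigma|^2+e^{-h}|\partial^\alpha\bW|^2+|\partial^\alpha h|^2\Big)\dd\bx .
\]
While $|h|_\infty\le|h_0|_\infty+1$, this is equivalent to $\|Z\|^2_{H^s}$, and we claim that
\begin{equation}\label{eq:Es}
\dot E_s\le\Big(K_s\|\bU\|_{C^{s+1}}+Q_s\big(\|Z\|_{C^1}\big)\|N\|_{C^{s+1}}\Big)E_s .
\end{equation}
The constant $K_s$ and the increasing function $Q_s$ depend only on $s$, $n$ and $|h_0|_\infty$.

To see this, apply $\partial^\alpha$ to \eqref{eq:normal}, and multiply the three equations by $n(n+2)\partial^\alpha\sigma$, $e^{-h}\partial^\alpha\bW$ and $\partial^\alpha h$. The top-order coupling terms add up to
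\[
(n+2)N\sigma\,\nabla\cdot(\partial^\alpha\sigma\,\partial^\alpha\bW).
\]
After integration by parts they are bounded by $C|\nabla(N\sigma)|_\infty E_s$. The top-order transport terms produce the factors $\nabla\cdot\bU+\nabla\cdot(N\bW)$ and $Dh=-\frac2\gamma\bW\cdot\nabla N$, which fit \eqref{eq:Es}. The remaining terms with $\bU$ are linear in $Z$, so Leibniz' rule bounds their $L^2$ norms by $C\|\bU\|_{C^{s+1}}\|Z\|_{H^s}$. The remaining terms with $N$ vanish at $Z=0$, so Moser's product and commutator inequalities \cite[Chapter 2]{Maj1984} bound their $L^2$ norms by $Q_s(\|Z\|_{C^1})\|N\|_{C^{s+1}}\|Z\|_{H^s}$. This proves \eqref{eq:Es}.

Fix $s$, and with $C_{s+1}$ from \eqref{eq:UN} put $B:=2(E_s(0)+1)e^{K_sC_{s+1}/\lambda}$. Suppose that $E_s\le B$ and $|h|_\infty\le|h_0|_\infty+1$ up to some time. Then $\|Z\|_{C^1}\le C\sqrt B$ up to that time. By \eqref{eq:UN}, \eqref{eq:Es} and the last equation in \eqref{eq:normal},
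\[
E_s\le\tfrac12Be^{C(B)\eps},\qquad|h|_\infty\le|h_0|_\infty+C(B)\eps .
\]
For small $\eps$ both bounds are strictly improved, so they hold on all of $[0,T)$.

By \eqref{eq:change}, the solution of \eqref{eq:sym} is then bounded in $H^s$ on bounded time intervals. Hence $T=\infty$. Since $\|Z\|_{C^1}$ is now bounded, \eqref{eq:Es} bounds all higher Sobolev norms of $Z$, uniformly in $t$ and $\eps$.

\smallskip\noindent
{\bf Step 4} (Large-time behavior). We have $\|\bu-\bU\|_{C^k}=\|N\bW\|_{C^k}\le C_k\eps e^{-\lambda t}$. With Proposition \ref{prop:stab} and Theorem \ref{thm:threshold}, this proves (a).

By \eqref{eq:normal} and \eqref{eq:UN}, $\|Z_t\|_{C^k}\le C_ke^{-\lambda t}$. So $Z$ converges in $C^\infty$ to a limit $(\sigma_\infty,\bW_\infty,h_\infty)$, and $\|\kappa-\kappa_\infty\|_{C^k}\le C_ke^{-\lambda t}$. Moreover,
\[
\partial_t(\Lambda-t\kappa_\infty)=\kappa-\kappa_\infty-\bU\cdot\nabla\Lambda=O\big((1+t)e^{-\lambda t}\big)\quad\text{in every }C^k,
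\]
so $\Lambda-t\kappa_\infty$ has a smooth limit $\Lambda_\infty$. This gives \eqref{eq:limits}, with
\[
\rho_\infty=\sigma_\infty^ne^{-h_\infty},\qquad p_\infty=e^{-2\Lambda_\infty}\sigma_\infty^{n+2},\qquad S_\infty=\gamma h_\infty-2\Lambda_\infty .
\]
If $\sigma_0>0$, then $|D\ln\sigma|\le Ce^{-\lambda t}$ by \eqref{eq:normal}, and so $\sigma_\infty>0$.

\smallskip\noindent
{\bf Step 5} (The converse). Suppose $\int_0^\infty|\nabla\bu|_\infty\dd t\le A$ along a sequence $\eps\to0$. Then $\rho\ge e^{-nA}\min\rho_0$. Let $[0,\bar T)$ be the lifespan of the mono-kinetic solution.

Estimate \eqref{eq:ws} uses only the smoothness of $\bar\bu$ on $[0,T_1]$, so it holds for each $T_1<\bar T$. It shows that $\bu(t)\to\bar\bu(t)$ in $L^2(\TT^n)$ for every $t<\bar T$. Lower semicontinuity and Fatou's lemma give $\int_0^{\bar T}|\nabla\bar\bu|_\infty\dd t\le A$. Hence $(\nabla\bar X)^{-1}$ stays bounded, $\bar T=\infty$, and $\bar\rho\ge e^{-nA}\min\rho_0$. The data are therefore regular. \hfill$\square$

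\subsection{Strong coupling and optimality}

\begin{proof}[Proof of Corollary \ref{cor:large}]
If $(\rho,\bu,p)(t)$ is a solution with coupling $1$, then $(\rho,\tau\bu,\tau^2p)(\tau t)$ is a solution with coupling $\tau$. So data $(\rho_0,\bW_0,p_0)$ with coupling $\tau$ correspond to \eqref{eq:data} with coupling $1$, $\bu_0=0$ and $\eps=1/\tau$. Apply Proposition \ref{prop:regular}(b) and Theorem \ref{thm:gas}.
\end{proof}

\begin{remark}[{\bf The rate of closure is optimal}]\label{rmk:opt}
Take a solution from Theorem \ref{thm:gas} with $p_0>0$. Near a minimum point $\bx_*$ of the smooth function $\kappa_\infty$, we have $\kappa_\infty(\bx)\le\kappa_-+C|\bx-\bx_*|^2$. By \eqref{eq:limits}, for large $t$,
\[
\int\tr\PP(t)\ge c\int e^{-2t\kappa_\infty(\bx)}\dd\bx\ge c'\,t^{-n/2}e^{-2\kappa_-t}.
\]
So for every kernel, the exponent in Theorem \ref{thm:main}(a) is attained. The pressure survives longest where the limiting flock is thinnest.
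\end{remark}

\end{document}
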